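\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{strategy}{Strategy}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Comparing Non-Pivot Elements and Dual-Pivot Quicksort\\
with Fewer than $1.8\,n\log n$ Comparisons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Optimal dual-pivot quicksort is known to use $1.8\,n\log n+O(n)$ comparisons on
average, provided that every comparison involves a pivot. We remove this
proviso. With the same pivots and the same recursive calls, a simple
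partitioning strategy achieves $c\,n\log n+An+O(\log n)$, where
$c=1.772628\dots$ is given in closed form. We also prove that no
comparison-based partitioning strategy has a leading coefficient below $1.765$.
The optimal coefficient, rounded to two decimals, is therefore $1.77$.
\end{abstract}

\section{Introduction}

Dual-pivot quicksort sorts distinct elements $a_1,\dots,a_n$, where $n\ge2$, as
follows. One comparison finds the pivots $p=\min(a_1,a_n)$ and
$q=\max(a_1,a_n)$. Every other element is classified as \emph{small} (below
$p$), \emph{medium} (between $p$ and $q$) or \emph{large} (above $q$), and the
three classes are sorted recursively. We count comparisons and average over all
input orders. The count depends on how the classification is carried out.

Classical quicksort uses $2n\log n+O(n)$ comparisons, where $\log$ is the
natural logarithm. The dual-pivot algorithm of Yaroslavskiy, Bentley and Bloch
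uses $1.9\,n\log n+O(n)$, see~\cite{WNN}. Aum\"uller and
Dietzfelbinger~\cite{AD} lowered the coefficient to $1.8$ and proved a matching
lower bound. Aum\"uller, Dietzfelbinger, Heuberger, Krenn and
Prodinger~\cite{ADHKP16} computed the exact cost of two strategies attaining this
bound. Their main theorem gives in particular
\begin{equation}\label{eq:old}
  \tfrac95\,n\log n-(2.659\dots)\,n+O(\log n)
\end{equation}
for the strategy ``Clairvoyant'', which obtains the class sizes from an oracle.
For the implementable strategy ``Count'' the linear coefficient is
$-2.382\dots$. The full version~\cite{ADHKP19} shows that ``Count'' is optimal
for every $n$. Its variance and limit law were found by Neininger and
Straub~\cite{NS}. Optimal strategies for more pivots are studied
in~\cite{ADK,HIKLN}.

All these optimality results assume that two non-pivot elements are never
compared with each other. With a single pivot this assumption is harmless, since
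one comparison per element is needed in any case. We show that with two or more
pivots it is not: dropping it lowers the leading term of~\eqref{eq:old}. We use
neither an oracle nor pivot sampling, and no comparison result is handed to the
recursive calls. Only the classification changes. Most of the paper is spent on a
lower bound which shows that our strategy is within $0.44\%$ of the best possible
leading coefficient. We do not determine that coefficient exactly.

Several ideas are borrowed. Treating elements in pairs is Pohl's
device~\cite{Pohl72} for finding minimum and maximum together; see~\cite{Pohl75}
for its average-case optimality. Letting the class counts seen so far guide the
algorithm is the idea behind ``Count''. Counting comparisons that do not
contribute to a certificate of the answer is the approach of Cunto and
Munro~\cite{CM} to the average cost of selection.

\section{Overview and Results}

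The paper has three parts, which we summarize here. We write $x_+=\max(x,0)$ and
$H_n=\sum_{j=1}^n1/j$, and $\gamma$ is Euler's constant. Our upper bounds involve
\begin{equation}\label{eq:kappa}
  \kappa=\log(3-\sqrt3)+\frac{\sqrt3}{2}-\frac76
  +\frac1{\sqrt2}\arctan\frac{3\sqrt3-5}{\sqrt2}=0.034213\dots
\end{equation}

\subsection*{Part I: Classifying Elements in Pairs}
If medium elements are frequent, two of them can often be classified with three
comparisons instead of four. The strategy ``Duel'' does this whenever it appears
profitable. Its expected partitioning cost is $(\frac32-\frac23\kappa)n+O(\log n)$
(Theorem~\ref{thm:duel}). ``Count'' and ``Clairvoyant'' need
$\frac32n+O(\log n)$.

\subsection*{Part II: A Lower Bound for All Strategies}
Arbitrary comparisons create complicated dependencies between the elements. We
control them by an observer who is told just enough to keep the conditional
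distribution simple. A potential function then gives a lower bound for each
position of the pivots (Theorem~\ref{thm:pointwise}), which is sharp for most
positions. On average, partitioning costs at least $1+\frac{353}{240}(n-2)$
(Corollary~\ref{cor:lower}).

\subsection*{Part III: Dual-Pivot Quicksort}
Solving the quicksort recurrence gives the main result, stated precisely as
Theorems~\ref{thm:main-upper} and~\ref{thm:main-lower}.

\begin{theorem*}
Dual-pivot quicksort with strategy ``Duel'' makes
\[
  c\,n\log n+An+O(\log n),\qquad c=\frac{9-4\kappa}{5}=1.772628\dots,
\]
comparisons on average, for a constant $A$. With any comparison-based
partitioning strategy, dual-pivot quicksort makes at least
$1.765\,n\log n-O(n)$ comparisons on average.
\end{theorem*}

We also show that for every $k\ge2$ the optimal coefficient for $k$ pivots
from~\cite{ADK,HIKLN} can be lowered (Theorem~\ref{thm:kpivots}).

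\section*{Part I: Classifying Elements in Pairs}

In this part we fix the model and analyze one partitioning step of the new
strategy.

\section{Probabilistic Model}

We take $a_1,\dots,a_n$ independent and uniform on $(0,1)$, so that all orders
are equally likely. Given the pivots, the other elements are independently small,
medium and large with probabilities
\[
  \sigma=p,\qquad\mu=q-p,\qquad\lambda=1-q.
\]
The vector $\pi=(\sigma,\mu,\lambda)$ is uniform on the simplex, so
$(\sigma,\lambda)$ has density $2$.

A \emph{strategy} first compares $a_1$ with $a_n$. It then adaptively compares
arbitrary pairs of elements until the class of every element follows from the
outcomes by transitivity. No correct algorithm can stop earlier, because two
incomparable members of a partial order occur in both orders among its linear
extensions. The number of comparisons is the \emph{partitioning cost} $P_n$.
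Randomized strategies are mixtures of deterministic ones, so it suffices to prove
lower bounds for the latter.

\section{A Partitioning Algorithm and Its Cost}\label{sec:duel}

We use four methods for classifying a block of elements. \emph{Method~1} compares
each element with $p$, and with $q$ if necessary. \emph{Method~2} starts with $q$
instead. \emph{Method~3} repeats the following steps.
\begin{enumerate}
\item Take new elements from the block until two are in hand. Compare them and
  call them $x<y$.
\item Compare $x$ with $p$. If $x<p$, then $x$ is small; keep $y$ in hand and
  return to step~1.
\item Otherwise compare $y$ with $q$. If $y<q$, both elements are medium. If
  $y>q$, then $y$ is large, and $x$ is classified by a comparison with $q$.
\end{enumerate}
An element left over at the end is compared with both pivots. \emph{Method~4} is
the mirror image of Method~3. Set
\[
  g_1(\pi)=\sigma,\quad g_2(\pi)=\lambda,\quad
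  g_3(\pi)=\frac{\mu^2}{2(\mu+\lambda)},\quad
  g_4(\pi)=\frac{\mu^2}{2(\mu+\sigma)},\quad G=\max_j g_j .
\]
These functions are convex and Lipschitz continuous on the simplex.

\begin{lemma}\label{lem:methods}
On $N$ independent elements with class probabilities $\pi$, Method~$j$ makes
$N(2-g_j(\pi))+O(1)$ comparisons on average, uniformly in $\pi$.
\end{lemma}

\begin{proof}
This is clear for $j=1,2$. In Method~3 each small element accounts for exactly
two comparisons. An element that is not small stays in hand until the next such
element arrives. These elements are therefore classified in consecutive pairs. A
pair costs three comparisons if both members are medium, and four otherwise. If
$N'$ elements are not small, the expected cost is
\[
  2N-\E\lfloor N'/2\rfloor\,\frac{\mu^2}{(\mu+\lambda)^2},
\]
and $\E N'=N(\mu+\lambda)$. Method~4 is symmetric.
\end{proof}

Let $s_i,m_i,\ell_i$ be the numbers of small, medium and large elements among the
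first $i$ non-pivot elements, and put $\hat\pi_i=(s_i+1,m_i+1,\ell_i+1)/(i+3)$.

\begin{strategy}[``Duel'']
Cut the non-pivot elements into consecutive blocks of lengths $1,2,4,\dots$, the
last one possibly shorter. Classify a block preceded by $i$ elements with
Method~$j$, where $j$ is the smallest index maximizing $g_j(\hat\pi_i)$.
\end{strategy}

\begin{theorem}\label{thm:duel}
Strategy ``Duel'' has $\E P_n=an+O(\log n)$ with
$a=\frac32-\frac23\kappa=1.477190\dots$
\end{theorem}

We first compute the average of $G$.

\begin{lemma}\label{lem:integral}
We have $\E G(\pi)=\frac12+\frac23\kappa$.
\end{lemma}

\begin{proof}
We have $\E\max(\sigma,\lambda)=\frac12$, and $G=\max(\sigma,g_3)$ for
$\lambda\le\sigma$. Substitute $u=\lambda/(\mu+\lambda)$ and
$v=\sigma/(\mu+\lambda)$, and put $R=(1-u)^2/2$. Then
$d\sigma\,d\lambda=(1+v)^{-3}du\,dv$ and $g_3-\sigma=(R-v)/(1+v)$. By symmetry,
\begin{align*}
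  \E G(\pi)-\frac12
  &=4\int_0^{2-\sqrt3}\!\int_u^R\frac{R-v}{(1+v)^4}\,dv\,du\\
  &=\frac23\int_0^{2-\sqrt3}\Bigl(\frac1{1+u}-\frac7{(1+u)^2}+\frac6{(1+u)^3}
    +\frac4{(2+(1-u)^2)^2}\Bigr)du .
\end{align*}
The first three terms integrate to $\log(3-\sqrt3)-\frac32+\frac2{\sqrt3}$. An
antiderivative of $4/(2+z^2)^2$ is
$\frac z{2+z^2}+\frac1{\sqrt2}\arctan\frac z{\sqrt2}$. Hence the last term
integrates to
$\frac13-\frac1{2\sqrt3}+\frac1{\sqrt2}\arctan\frac{3\sqrt3-5}{\sqrt2}$. The sum
is~$\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:duel}]
Consider a block preceded by $i$ elements. Its length $N$ is at most $i+1$. Let
$j$ be the random index chosen for it. By Lemma~\ref{lem:methods}, its expected
cost is $N(2-\E g_j(\pi))+O(1)$.

By the Dirichlet integral, $(s_i,m_i,\ell_i)$ is uniform on the triples of
non-negative integers with sum $i$, and $\E(\pi\mid s_i,m_i,\ell_i)=\hat\pi_i$.
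Jensen's inequality gives
\[
  \E G(\hat\pi_i)=\E g_j(\hat\pi_i)\le\E g_j(\pi)\le\E G(\pi).
\]
The integers $\lceil(i+2)p\rceil$ and $\lceil(i+2)q\rceil$ coincide with
probability $1/(i+2)$. Given that they differ, they form a uniform two-element
subset of $\{1,\dots,i+2\}$. The spacings of this subset in $[0,i+3]$, divided by
$i+3$, are distributed like $\hat\pi_i$ and lie within $O(1/(i+1))$ of $\pi$.
Since $G$ is Lipschitz, $\E G(\hat\pi_i)=\E G(\pi)+O(1/(i+1))$.

Thus the block costs $N(2-\E G(\pi))+O(1)$ on average. We sum over the
$O(\log n)$ blocks and use Lemma~\ref{lem:integral}.
\end{proof}

\section*{Part II: A Lower Bound for All Strategies}

In this part the pivots are fixed, and the strategy may even know their values.
Sections~\ref{sec:debts} and~\ref{sec:surplus} treat the case where medium
elements predominate. Section~\ref{sec:arbitrary} reduces the general case to
this one.

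\section{Certificates and Debts}\label{sec:debts}

Small and large elements are called \emph{extreme}. When a strategy stops, each
element has taken part in the following comparisons, its \emph{certificates}.
\begin{itemize}
\item A small element has been found smaller than $p$ or than a small element.
\item A large element has been found larger than $q$ or than a large element.
\item A medium element has two certificates. It has been found smaller than $q$
  or than a medium element (\emph{upper} certificate), and larger than $p$ or
  than a medium element (\emph{lower} certificate).
\end{itemize}
To see this, take the first link of a chain of comparisons from the element to
the relevant pivot.

For $0<\beta\le\alpha$ and $\theta\ge0$ put $h=\alpha+\beta$ and
\begin{equation}\label{eq:Q}
  Q(\theta)=\max_{0\le t\le1}\Bigl(\alpha^2\bigl(t-\tfrac{t^2}2\bigr)-\theta\beta t\Bigr)
  =\frac{(\alpha^2-\theta\beta)_+^2}{2\alpha^2}.
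\end{equation}
We call $(\alpha,\beta,r)$ \emph{admissible} if $h\le1$, $r\ge0$,
$\alpha\le\frac12+r$, and
\begin{align}
  Q(1)&\le(1+\alpha)r,\tag{A1}\label{A1}\\
  Q(\tfrac12)&\le r+\tfrac25\min(\alpha,\tfrac12)\,(r+\tfrac16),\tag{A2}\label{A2}\\
  (1+h)\,Q\bigl(\tfrac{1-\beta}{1+h}\bigr)&\le(\tfrac32+h)r+\tfrac1{12}.\tag{A3}\label{A3}
\end{align}
We will see that $r$ can be taken small, and often zero.

\begin{proposition}\label{prop:core}
Let $(\alpha,\beta,r)$ be admissible, let $p=0$ and $q=1$, and let $N$ elements
be independent and uniform on $(-\alpha,1+\beta)$. Every comparison procedure
that produces all certificates makes on average at least
\[
  N\Bigl(2-\frac{1/2+r}{1+h}\Bigr)
\]
comparisons.
\end{proposition}

The proof occupies the rest of this section and the next one. We may assume that
the procedure never repeats a comparison and never compares $p$ with $q$.

The \emph{radius} of $x$ is $-x/\alpha$ if $x<0$, it is $(x-1)/\beta$ if $x>1$,
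and it is $0$ otherwise. For $0<t\le1$, the points of radius less than $t$ form
the interval $J_t=(-\alpha t,1+\beta t)$ of length $1+ht$. The \emph{side length}
of $p$ and of small elements is $\alpha$; that of $q$ and of large elements
is~$\beta$.

An observer sees all comparisons and receives some extra information. She divides
the non-pivot elements into \emph{open} elements, \emph{couples} and
\emph{closed} elements. Each element that is not closed has a known \emph{bound}
in $(0,1]$. Conditionally on her knowledge, the following parts are independent.
\begin{itemize}
\item Each open element with bound $t$ is uniform on $J_t$.
\item Each couple with bounds $t,t'$ is uniform on
  $\{(x,y)\in J_t\times J_{t'}:x<y\}$.
\item The values of the closed extreme elements are known.
\item The other closed elements are known to be medium. They are jointly uniform
  on the part of the unit cube consistent with the comparisons made among them.
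\end{itemize}
Moreover, an element that is not closed has been compared only with its mate, if
it has one, and with closed extreme elements whose radius is at least its bound.

Initially all elements are open with bound $1$. A \emph{step} handles one
comparison, after the procedure has chosen the two participants. It has two
stages.

\emph{Stage 1.} Every couple containing a participant is dissolved. If both
members are medium, the observer learns this and both become closed. Otherwise
she learns which member has the larger radius $\rho$, and its value. That member
becomes closed. The other becomes open, and its bound $t$ is replaced by
$\min(t,\rho)$.

\emph{Stage 2.} If both participants are now open, they become a couple. Suppose
that exactly one of them, $x$, is open, and call the other $y$.
\begin{itemize}
\item If $y$ is a pivot or a closed medium element, $x$ becomes closed.
\item If $y$ is a closed extreme element of radius $\rho$, then $x$ becomes
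  closed if its radius exceeds $\rho$. Otherwise $x$ stays open, and its bound
  $t$ is replaced by $\min(t,\rho)$.
\end{itemize}
When $x$ becomes closed, the observer learns its class, and its value if it is
extreme. In all cases she finally learns the outcome of the comparison.

Each of these operations restricts one factor of the product distribution, fixes
one coordinate, or joins two factors by an inequality. The description above is
therefore preserved.

We now assign \emph{debts}. They depend on the actual values and need not be
known to the observer.
\begin{itemize}
\item An open element owes $2$ if it is extreme and $\frac32-r$ if it is medium.
\item A couple owes $1$ less than its members together would owe if they were
  open.
\item A closed element owes the number of certificates it still lacks.
\end{itemize}
A medium element is closed only when it has or receives a certificate, so a
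closed element owes $0$ or $1$. Let $\Phi$ be the total debt. The \emph{surplus}
of a step is $1$ plus the change of $\Phi$ in that step.

\section{The Surplus of a Step}\label{sec:surplus}

We show that every step has non-negative expected surplus. We start with Stage~2.
Let $\Delta$ be the expectation of $1$ plus the change of $\Phi$ in Stage~2,
given the observer's knowledge after Stage~1.

\begin{lemma}\label{lem:stage2}
Let $x,y$ be the participants, with their status after Stage~1. In
\textup{(c)--(e)}, $x$ is open with bound $\tau$.
\begin{enumerate}[\upshape(a)]
\item If both are open, then $\Delta=0$.
\item If neither is open, then $\Delta\ge0$. If moreover one is medium and the
  other extreme, then $\Delta=1$.
\item If $y$ is a pivot of side length $\nu$, then
  $(1+h\tau)\Delta=\frac12+r-\nu\tau$.
\item If $y$ is closed and medium, then $(1+h\tau)\Delta\ge r$. If $y$ was closed
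  in Stage~1 of this step, then $(1+h\tau)\Delta=r+\frac16$.
\item If $y$ is closed and extreme, with side length $\nu$ and radius $\rho$,
  then $(1+h\tau)\Delta\ge1-\nu\tau$ and $(1+h)\Delta\ge1-\nu+h\rho$.
\end{enumerate}
In particular, $\Delta\ge0$ in all cases.
\end{lemma}

\begin{proof}
(a) This holds by the definition of the debt of a couple.

(b) A comparison of a medium and an extreme element is no certificate. In
general $\Phi$ drops by at most $1$, unless both participants are medium and,
say, $x$ lacks its upper and $y$ its lower certificate. In that case $\Phi$ drops
by $2$ if $x<y$ and is unchanged otherwise. In the order known among the closed
medium elements, $x$ is maximal and $y$ is minimal. Exchanging their values
therefore maps the consistent configurations with $x<y$ into those with $x>y$,
preserving volume. Hence $x<y$ has probability at most $\frac12$.

(c) The quantity averaged in $\Delta$ is $\frac12+r$ if $x$ is medium. It is $-1$
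if $x$ is extreme on the side of $y$, and $0$ if $x$ is extreme on the other
side.

(d) The quantity is $0$ if $x$ is extreme. If $x$ is medium, it is $\frac12+r$,
diminished by $1$ if $y$ receives a missing certificate. Suppose that $y$ lacks
its upper certificate; the other case is symmetric. Given all other values, $y$
is uniform on an interval $(z,1)$ with $z\ge0$. So a medium $x$ exceeds $y$ with
probability at most $\frac12$. If $y$ has just been closed, it is the maximum of
two independent uniform variables, and the probability is $\frac13$.

(e) The quantity is $1$ if $x$ is medium, or extreme on the other side with
radius below $\rho$. It is $-1$ if $x$ is on the side of $y$ with radius above
$\rho$. Otherwise it is non-negative. Thus
\[
  \Delta\ge\frac{1+(h-\nu)\min(\tau,\rho)-\nu(\tau-\rho)_+}{1+h\tau}
  =\frac{1-\nu\tau+h\min(\tau,\rho)}{1+h\tau}.
\]
This gives the first bound. The last expression decreases in $\tau$ on $[0,\rho]$
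and on $[\rho,1]$, and its value at $\tau=1$ gives the second bound.
\end{proof}

Stage~1 can reduce the debt, because the comparison within a couple may turn out
to be a certificate. The next lemma says that Stage~2 makes up for this.

\begin{lemma}\label{lem:surplus}
Given the observer's knowledge before a step, its expected surplus is
non-negative.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:stage2} we may assume that a participant $u$ belongs to a
couple. Let $t$ be the bound of $u$ and $t'$ that of its mate. Put
$(\nu,\varphi)=(\alpha,\beta)$ if $u$ is the smaller member, and
$(\nu,\varphi)=(\beta,\alpha)$ if it is the larger one. Set
\[
  U=\int_0^t\min(\rho,t')\,d\rho,\qquad V=\int_0^{t'}\min(\rho,t)\,d\rho,\qquad
  X=t-\frac{t^2}2,\qquad Y=\frac{t^2}2 .
\]
Then $U\le Y\le X\le\frac12$, $V\le X$, $V\le t'/2$ and $X+Y=t$.

We measure events by their area in the domain of the couple, and call this their
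\emph{weight}. Stage~1 has three possible results.
\begin{itemize}
\item The element $u$ is closed and medium. This has weight $\frac12$.
\item The element $u$ is closed and extreme, necessarily of side length $\nu$.
  Its radius $\rho\in(0,t)$ has weight density $\nu(1+h\min(\rho,t'))$. The total
  weight is $\omega=\nu(t+hU)$.
\item The element $u$ is open with bound $\tau=\min(\rho,t)$, where the radius
  $\rho\in(0,t')$ of the mate has weight density $\varphi(1+h\tau)$. With
  $\psi=\varphi t'$, the total weight is $\iota=\psi+\varphi hV\le\frac32\psi$.
\end{itemize}
Dissolving the couple changes $\Phi$ by $2r$ if both members are medium, by $-1$
if both are small or both are large, and by $0$ otherwise. The weighted change is
therefore $r-L$, where
\[
  L=\nu^2U+\varphi^2V .
\]
We need three estimates:
\begin{align}
  L&\le r+\tfrac14,\label{eq:L1}\\
  L&\le\alpha t/2\le\omega/2&&\text{if $u$ is the smaller member},\label{eq:L2}\\
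  L-\theta\omega&\le t'Q(\theta)&&\text{if $u$ is the larger member and $\theta\ge\tfrac12$}.\label{eq:L3}
\end{align}
Note that $\alpha^2+\beta^2\le\alpha h\le\alpha$. So
$L\le\alpha/2\le\frac14+r$, which is~\eqref{eq:L1}. For the smaller member,
$L\le\alpha^2Y+\beta^2X\le(\alpha^2+\beta^2)t/2$, which gives~\eqref{eq:L2}. For
the larger member, $\theta h\ge\beta$ gives
$L-\theta\omega\le\alpha^2V-\theta\beta t$. With $z=\min(t/t',1)$ we have
$V=t'^2(z-z^2/2)$ and $t\ge t'z$, so~\eqref{eq:L3} follows from~\eqref{eq:Q}.

Let $S$ be the expected surplus multiplied by the total weight
$Z=\frac12+\omega+\iota$. We distinguish five cases by the status of the other
participant $w$ before the step. In each case we integrate the bounds of
Lemma~\ref{lem:stage2}.

\smallskip
\emph{Case 1: $w=p$ and $u$ is the smaller member, or $w=q$ and $u$ is the larger
member.} With weight $\nu^2U$, the element $u$ is closed, extreme and already
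certified, and then Stage~2 contributes $1$. Together with (c) we get
\[
  S\ge r-L+\nu^2U+\varphi\bigl(\tfrac{t'}2-\nu V\bigr)
  =r+\varphi\bigl(\tfrac{t'}2-hV\bigr)\ge0 .
\]

\emph{Case 2: $w$ is the other pivot or a closed extreme element.} If both
members of the couple are medium, Stage~2 supplies no missing certificate. Hence
$S\ge r-L+\frac12\ge0$ by~\eqref{eq:L1}.

\smallskip
\emph{Case 3: $w$ is closed and medium.} By (b) and (d),
$S\ge r-L+\omega+r\psi$. For the smaller member this is non-negative
by~\eqref{eq:L2}. For the larger member, \eqref{eq:L3} and~\eqref{A1} give
$L-\omega\le t'(1+\alpha)r\le r+r\psi$.

\smallskip
\emph{Case 4: $w$ is open.} By (d) and the second bound in (e),
\[
  (1+h)S\ge(1+h)(r-L)+\tfrac12(r+\tfrac16)+\nu\int_0^t(1-\nu+h\rho)\,d\rho
  \ge(\tfrac32+h)r+\tfrac1{12}-F,
\]
where $F=(1+h)(\nu^2Y+\varphi^2X)-\nu(1-\nu)t-\nu hY$. For the larger member,
$(1+h)\beta\le h$ gives
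\[
  F\le(1+h)\alpha^2X-\beta(1-\beta)t\le(1+h)\,Q\bigl(\tfrac{1-\beta}{1+h}\bigr),
\]
and~\eqref{A3} applies. For the smaller member we use $1+h\le2$,
$\beta^2\le\alpha\beta$ and then $\beta\le1-\alpha$ to obtain
\begin{align*}
  F&\le\alpha\bigl(\alpha Y+\beta(2X-Y)-(1-\alpha)t\bigr)\\
   &\le\alpha(1-\alpha)(X-Y)+\alpha(2\alpha-1)Y\le\tfrac1{16}+r .
\end{align*}
The last step uses $X-Y=t(1-t)$ and $\alpha-\frac12\le r$. So $S\ge0$ for both
members.

\smallskip
\emph{Case 5: $w$ belongs to another couple.} We mark the quantities of the two
couples by subscripts and put $r'=r+\frac16$. Consider the product weights after
Stage~1. The event that $u$ is closed and extreme while $w$ is closed and medium
contributes $\omega_u/2$ by (b). The event that $u$ is closed and medium while
$w$ is open contributes $r'\psi_w/2$ by (d). By (e), the event that $u$ is closed
and extreme while $w$ is open contributes at least
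\[
  \omega_u\varphi_w(t'_w-\nu_uV_w)\ge\omega_u\psi_w(1-\nu_u/2).
\]
The same holds with $u$ and $w$ exchanged. Stage~1 contributes
$(r-L_u)Z_w+(r-L_w)Z_u$. Regrouping, $Z_uZ_w$ times the expected surplus is at
least $T(u,w)+T(w,u)$, where
\begin{align*}
  T(u,w)={}&\tfrac12\Bigl[r-L_u+\tfrac12\omega_u+\tfrac25r'\psi_u\Bigr]
  +\omega_w\Bigl[r-L_u+\tfrac14\Bigr]\\
  &+\Bigl[\iota_w(r-L_u)+\psi_w\bigl((1-\tfrac{\nu_u}2)\omega_u+\tfrac3{10}r'\bigr)\Bigr].
\end{align*}
The second bracket is non-negative by~\eqref{eq:L1}. Since
$\iota_w\le\frac32\psi_w$, the other two are non-negative provided that the
quantities of $u$ satisfy
\begin{equation}\label{eq:two}
  L-r\le\tfrac12\omega+\tfrac25r'\psi
  \qquad\text{and}\qquad
  L-r\le\tfrac{2-\nu}3\,\omega+\tfrac15r'.
\end{equation}
For the smaller member, the first inequality follows from~\eqref{eq:L2}. So does
the second, because
$\frac{2-\alpha}3\omega\ge\frac{\alpha t}2-(\alpha-\frac12)\frac{\alpha t}3\ge L-r$.
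For the larger member, \eqref{eq:L3} and~\eqref{A2} give
\[
  L-r\le\tfrac12\omega+\tfrac25r'\min(\alpha,\tfrac12)\,t'.
\]
This implies~\eqref{eq:two}, since $\psi=\alpha t'$ and $\nu=\beta\le\frac12$.
Hence $T(u,w)\ge0$, and likewise $T(w,u)\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
The partner in a certificate of $x$ never has a larger radius than $x$. So an
open element has no certificate, and in a couple at least one certificate is
missing. At the end all elements are therefore closed, and $\Phi=0$. It follows
that the sum of all surpluses is the number of comparisons minus the initial
debt. The number of steps is bounded, so this sum has non-negative expectation by
Lemma~\ref{lem:surplus}. The expected initial debt is
$N(2h+\frac32-r)/(1+h)$, which is the claimed bound.
\end{proof}

\section{Pivots in Arbitrary Position}\label{sec:arbitrary}

For $0<\beta\le\alpha$ define
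\[
  \eps(\alpha,\beta)=
  \begin{cases}
    \dfrac{(\alpha^2-\frac34\beta)_+^2}{2\alpha^2(1+\alpha)}&\text{if }\alpha\le\frac12,\\[3mm]
    \Bigl(\dfrac{(1-3\beta)_+^2}{12}-\dfrac{2\alpha-1}4\Bigr)_+&\text{if }\alpha\ge\frac12.
  \end{cases}
\]
The two expressions agree at $\alpha=\frac12$.

\begin{theorem}\label{thm:pointwise}
Fix the pivots, and let $\alpha^*=\max(\sigma,\lambda)/\mu$ and
$\beta^*=\min(\sigma,\lambda)/\mu$. To classify $N$ elements, every strategy
makes on average at least
\[
  N\bigl(2-\max(\sigma,\lambda,\mu/2)-\mu\,\eps(\alpha^*,\beta^*)\bigr)
\]
comparisons.
\end{theorem}

If $\alpha^*\ge\frac23$, or if $\alpha^*\ge\frac12$ and $\beta^*\ge\frac13$, the
bound is $N(2-\max(\sigma,\lambda))$. Then Method~1 or Method~2 is exactly optimal
among all strategies. This covers $(p,q)=(\frac13,\frac23)$ and
$(p,q)=(\frac14,\frac34)$, for example.

For the proof we need admissible triples.

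\begin{lemma}\label{lem:admissible}
\begin{enumerate}[\upshape(a)]
\item If $0<\beta\le\alpha\le\frac12$, then $(\alpha,\beta,\eps(\alpha,\beta))$
  is admissible.
\item If $0<\beta\le\frac12$, $e=\eps(\frac12,\beta)$ and $0\le\delta\le2e$, then
  $(\frac12+\delta,\beta,e+\frac\delta2)$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Here $(1+\alpha)r=Q(\frac34)\ge Q(1)$, so only \eqref{A2} and~\eqref{A3} need
proof. Put $y=(\alpha^2-\frac34\beta)_+$. From
$\alpha^2-\frac\beta2\le\frac13\alpha^2+\frac23y$ and
$(z_1+z_2)^2\le\frac{12}5z_1^2+\frac{12}7z_2^2$ we get
\[
  Q(\tfrac12)\le\tfrac2{15}\alpha^2+\tfrac{16}{21}(1+\alpha)r
  \le\tfrac1{15}\alpha+(1+\tfrac25\alpha)r,
\]
which is~\eqref{A2}.

If $\beta\le\frac14$, then $1+h\le\frac74$ and $\frac{1-\beta}{1+h}\ge\frac37$.
From $\alpha^2-\frac37\beta\le\frac37\alpha^2+\frac47y$ and
$(z_1+z_2)^2\le2z_1^2+2z_2^2$ we get
\[
  Q(\tfrac37)\le\tfrac9{49}\alpha^2+\tfrac{32}{49}(1+\alpha)r\le\tfrac9{196}+r .
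\]
So the left side of~\eqref{A3} is at most $\frac9{112}+(1+h)r$, which suffices.

If $\beta>\frac14$, put $d=(1+h)\alpha^2-\beta(1-\beta)$. Then
$d\le\frac14+(\beta-\frac14)(\beta-\frac12)\le\frac14$ and
$\beta(1-\beta)\ge\frac3{16}$. The left side of~\eqref{A3} equals
$d_+^2/\bigl(2(d+\beta(1-\beta))\bigr)$, which is at most $\frac1{14}$.

(b) We may assume $e>0$. Then $\beta<\frac13$ and $\delta\le\frac16$, so $h\le1$.
The inequality $\alpha\le\frac12+r$ is $\delta\le2e$. We compare with the triple
$(\frac12,\beta,e)$, which is admissible by (a).

By the first expression in~\eqref{eq:Q}, the left sides of \eqref{A1}
and~\eqref{A2} grow by at most $(\delta+\delta^2)/2\le\frac7{12}\delta$. Their
right sides grow by at least $\frac34\delta$ and $\frac35\delta$. The left side
of~\eqref{A3} is the maximum over $t$ of
$(1+h)\alpha^2(t-t^2/2)-\beta(1-\beta)t$. With $h=\frac12+\delta+\beta$, it grows
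by at most $\frac12(1+h)(\delta+\delta^2)+\frac\delta8$. The right side grows by
$(\frac32+h)\frac\delta2+\delta e$. Since $e\ge\delta/2$, the latter exceeds the
former by at least $\frac\delta8-\frac12h\delta^2\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pointwise}]
By symmetry assume $\sigma\ge\lambda$. After an affine map, $p=0$, $q=1$, and the
elements are uniform on $(-\alpha^*,1+\beta^*)$ with density $\mu$. If
$\alpha^*\le\frac12$, let
$(\alpha,\beta,r)=(\alpha^*,\beta^*,\eps(\alpha^*,\beta^*))$. Otherwise take the
triple of Lemma~\ref{lem:admissible}(b) with $\beta=\min(\beta^*,\frac12)$ and
$\delta=\min(\alpha^*-\frac12,2e)$. In both cases the triple is admissible,
$\alpha^*-\alpha\ge\beta^*-\beta\ge0$, and
\begin{equation}\label{eq:saving}
  \tfrac12+r+\alpha^*-\alpha=\max(\alpha^*,\tfrac12)+\eps(\alpha^*,\beta^*).
\end{equation}

Call an element \emph{remote} if it lies outside $(-\alpha,1+\beta)$. Condition
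on which elements are remote and on their values. Every comparison involving a
remote element then has a predetermined outcome, and none is a certificate of a
non-remote element. So Proposition~\ref{prop:core} applies to the remaining
comparisons. An element is non-remote with probability $\mu(1+h)$. Hence the
expected number of comparisons without a remote participant is at least
\begin{equation}\label{eq:near}
  N\mu\bigl(2(1+h)-\tfrac12-r\bigr).
\end{equation}

A remote element has the form $-\alpha-\xi(\alpha^*-\alpha)$ or
$1+\beta+\xi(\beta^*-\beta)$ with $0<\xi<1$. Its \emph{level} $\xi$ is independent
of its side. Pivots and non-remote elements have level $0$. Charge each
comparison involving a remote element to the participant of higher level. In
particular, the certificate of a remote element is charged to that element.

Fix a remote element $x$, its level, and all other elements. If $\beta^*>\beta$,
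two values of $x$ are possible, one on each side. They give the same outcome
against every element of higher level. So the two runs of the strategy agree
until the first comparison charged to $x$ is chosen, and that comparison has the
same partner in both. It is a certificate of $x$ in at most one run. In the other
run $x$ is charged at least twice.

The large side is the less likely one. Therefore the expected total charge is at
least
\[
  N\mu\bigl((\alpha^*-\alpha)+2(\beta^*-\beta)\bigr).
\]
For $\beta^*=\beta$ this bound follows from the certificates alone.
Adding~\eqref{eq:near} gives $N\bigl(2-\mu(\frac12+r+\alpha^*-\alpha)\bigr)$,
and~\eqref{eq:saving} finishes the proof.
\end{proof}

\begin{corollary}\label{cor:lower}
Every strategy satisfies $\E P_n\ge1+\frac{353}{240}(n-2)$ for all $n\ge2$.
\end{corollary}

\begin{proof}
We average Theorem~\ref{thm:pointwise} over the pivots. Write
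$\pi=(E_1,E_2,E_3)/(E_1+E_2+E_3)$ with independent standard exponential
variables. The denominator has mean $3$ and is independent of $\pi$. By
inclusion--exclusion,
\[
  \E\max(\sigma,\lambda,\mu/2)
  =\tfrac13\bigl(1+1+\tfrac12-\tfrac12-\tfrac13-\tfrac13+\tfrac14\bigr)=\tfrac{19}{36}.
\]
The pair $(\alpha^*,\beta^*)$ has density $4(1+\alpha+\beta)^{-3}$ on
$0<\beta\le\alpha$, and $\mu=(1+\alpha^*+\beta^*)^{-1}$. We split the integral at
$\alpha=\frac12$. In the first part we integrate over $\beta$ first, and in the
second over $\alpha$ first. This gives
\begin{align*}
  \E\bigl(\mu\,\eps(\alpha^*,\beta^*)\bigr)
  &\le4\iint_{0<\beta\le\alpha}\frac{\eps(\alpha,\beta)}{(1+\alpha)^4}\,d\alpha\,d\beta\\
  &\le\frac89\int_0^{1/2}\frac{\alpha^4\,d\alpha}{(1+\alpha)^5}
    +\frac{64}{81}\int_0^{1/3}\frac{(1-3\beta)^4}{144}\,d\beta\\
  &=\frac89\Bigl(\log\frac32-\frac{131}{324}\Bigr)+\frac4{10935}
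  =0.0013827\ldots<\frac1{720}.
\end{align*}
Finally, $2-\frac{19}{36}-\frac1{720}=\frac{353}{240}$.
\end{proof}

\section*{Part III: Dual-Pivot Quicksort}

It remains to pass from the partitioning cost to the sorting cost.

\section{Solving the Recurrence}

The recursive calls start afresh and receive the three classes in uniformly
random order. This can be arranged for every strategy without further
comparisons. For instance, keep each class in its original order: given the
pivots and the class of every element, the members of a class are independent and
identically distributed. Alternatively, shuffle each class.

Let $C_n$ be the number of comparisons needed for sorting, with $C_0=C_1=0$. Each
class has size $j$ with probability $(n-1-j)/\binom n2$. So we have the usual
recurrence
\begin{equation}\label{eq:rec}
  \E C_n=\E P_n+\frac6{n(n-1)}\sum_{j=2}^{n-2}(n-1-j)\,\E C_j\qquad(n\ge2).
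\end{equation}
Its solution is classical, see~\cite{Hen,ADHKP16}. We include a short proof of
the version we need.

\begin{lemma}\label{lem:transfer}
If $\E P_n=an+O(\log n)$, then $\E C_n=\frac65an\log n+An+O(\log n)$, where
\begin{equation}\label{eq:A}
  A=\Bigl(\frac65\gamma-\frac{36}{25}\Bigr)a
  +\frac65\sum_{j\ge2}\frac{\E P_j-a(j+1)}{(j+1)(j+2)} .
\end{equation}
\end{lemma}

\begin{proof}
By linearity, $\E C_n=\E P_n+\sum_{j=2}^{n-2}w_{n,j}\E P_j$, with $w_{j+1,j}=0$
and $w_{j+2,j}=6/((j+1)(j+2))$. Multiplying~\eqref{eq:rec} by $n(n-1)$ and taking
second differences gives
\[
  n(n-1)w_{n,j}-2(n-1)(n-2)w_{n-1,j}+n(n-5)w_{n-2,j}=0\qquad(n\ge j+3).
\]
Substitution shows that for $n\ge4$ the solution is
\[
  w_{n,j}=\frac65\Bigl(\frac{n+1}{(j+1)(j+2)}-\frac{j(j-1)(j-2)}{n(n-1)(n-2)(n-3)}\Bigr).
\]
The part $a(j+1)$ of $\E P_j$ therefore contributes
\[
  a(n+1)+\tfrac65a(n+1)\bigl(H_n-\tfrac{11}6\bigr)-\tfrac6{25}a(n-4).
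\]
The remainder $\E P_j-a(j+1)$ is $O(\log j)$. It contributes $n$ times the second
summand of~\eqref{eq:A}, up to an error $O(\log n)$.
\end{proof}

\section{Main Results and the Remaining Gap}

\begin{theorem}\label{thm:main-upper}
Dual-pivot quicksort with strategy ``Duel'' satisfies
\[
  \E C_n=\frac{9-4\kappa}5\,n\log n+An+O(\log n),
\]
with $\kappa$ from~\eqref{eq:kappa} and $A$ from~\eqref{eq:A}.
\end{theorem}

\begin{proof}
Combine Theorem~\ref{thm:duel} and Lemma~\ref{lem:transfer}.
\end{proof}

So ``Duel'' saves $(0.02737\dots)\,n\log n+O(n)$ comparisons over both ``Count''
and ``Clairvoyant''.

\begin{theorem}\label{thm:main-lower}
Dual-pivot quicksort with any strategy satisfies
\[
  \E C_n\ge\frac{353}{200}\,n\log n-O(n)=1.765\,n\log n-O(n),
\]
where the implied constant does not depend on the strategy.
\end{theorem}

\begin{proof}
The solution of~\eqref{eq:rec} is monotone in the partitioning costs. Apply
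Lemma~\ref{lem:transfer} to the lower bound of Corollary~\ref{cor:lower}.
\end{proof}

We turn to $k\ge2$ pivots. Let $D=(D_0,\dots,D_k)$ be the spacings of the pivots
in $(0,1)$. Let $l(D)$ be the minimum of $\sum_iD_i\cdot(\text{depth of leaf }i)$
over all binary search trees on the pivots. If every comparison involves a pivot,
the optimal coefficient of $n\log n$ is $c_k=\E l(D)/(H_{k+1}-1)$, see~\cite{ADK}
and~\cite[Theorem~1]{HIKLN}. We use the following result
from~\cite[Section~2]{ADK}: a partitioning cost $an+O(n^{1-\eta})$ with $\eta>0$
leads to the sorting cost $a\,n\log n/(H_{k+1}-1)+O(n)$.

\begin{theorem}\label{thm:kpivots}
For every $k\ge2$ there is a partitioning strategy with which $k$-pivot quicksort
makes at most $c_k'\,n\log n+O(n)$ comparisons on average, where $c_k'<c_k$.
\end{theorem}

\begin{proof}
Apply Method~3 with the two smallest pivots. Then classify each element above
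them with at most $k-2$ further comparisons. By Lemma~\ref{lem:methods}, the
expected cost for $N$ elements is at most $Nf(D)+O(1)$, where
\[
  f(D)=2-D_1^2/2+(k-2)(1-D_1).
\]
As $D_1\to1$ we have $f(D)\to\frac32$, whereas $l(D)\ge2D_1$. Hence
$\E\min(l,f)<\E l$.

The strategy classifies the first $O(\sqrt n)$ elements by a fixed search tree,
to obtain an estimate of $D$ with mean error $O(n^{-1/4})$. For the other
elements it uses a search tree or the method just described, whichever has the
smallest cost function at the estimate. These finitely many functions are
Lipschitz. So the expected partitioning cost is at most
$n\,\E\min(l,f)+O(n^{3/4})$. The quoted result and monotonicity of the recurrence
give the claim with $c_k'=\E\min(l,f)/(H_{k+1}-1)$.
\end{proof}

\begin{remark}
The exact optimal coefficient for two pivots remains open. It is at least
$1.765$, and it is strictly smaller than $c=1.772628\dots$, for the following
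reason.

Modify Method~3 so that in step~2 the element $y$ is set aside instead of being
kept in hand. Each pair then sets aside a small, medium or large element with
probability $\sigma^2$, $2\sigma\mu$ or $2\sigma\lambda$, respectively. Classify
these independent elements afterwards by Method~4. By Lemma~\ref{lem:methods},
the saving per element becomes
\[
  \frac{\mu^2}2\Bigl(1+\frac\sigma{\mu+\sigma/2}\Bigr)
  \qquad\text{in place of}\qquad
  g_3=\frac{\mu^2}2\Bigl(1+\frac\sigma{\mu+\lambda}\Bigr).
\]
This exceeds $G$ when $\lambda<\sigma<2\lambda$ and $\mu$ is close to $1$.
Choosing among the five methods as in the proof of Theorem~\ref{thm:kpivots}
gives a coefficient below $c$. By Theorem~\ref{thm:main-lower}, all possible
refinements together gain less than $0.0077$.
\end{remark}

\end{document}
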